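# Particle rearrangements during meta-basin transitions of large systems: exact correlations and the limits of the random-walk picture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of 65 particles indicate that the rearrangements during successive transitions between meta-basins (MB) of a supercooled liquid are almost uncorrelated. They also suggest that an MB is left when a string-like rearrangement succeeds. We determine analytically what becomes of these findings as the particle number $N$ grows, treating the motion between inherent structures (IS) as a reversible Markov process with local transitions. In the bulk limit, the sequence of MB converges to the IS trajectory sampled by an independent Poisson clock. The rate of this clock is explicit and does not grow with $N$, and no decomposition into independent subsystems is needed. The displacement correlations at every lag then follow exactly from the inherent mean square displacement. For landscapes made of long-lived valleys, we further find a sharp criterion. MB dynamics is a random walk, up to exponentially small errors, when the logarithm of the valley lifetime exceeds the Shannon entropy of the valley. When it is smaller, the random-walk formula overestimates the diffusion constant by an exponential factor, whose exponent we calculate. Finally, a local version of the construction restores uncorrelated jumps with an error independent of $N$.

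## I. Introduction

At low temperatures, the slow dynamics of a liquid can be represented by a series of jumps between local minima of its potential energy, the inherent structures (IS) [1,2]. Many of these jumps are soon undone. Büchner and Heuer [3] therefore grouped recurring IS into meta-basins (MB). Doliwa and Heuer [4] showed that the waiting times in these groups govern the diffusion constant of a small binary Lennard-Jones system.

Vogel, Doliwa, Heuer and Glotzer [5] examined the corresponding motion in real space for $N=65$. Successive MB transitions showed only a weak backward correlation of the displacements and a weak positive correlation of the mobilities. The authors concluded that MB dynamics is close to a random walk and conjectured that a successful string lets the system leave an MB. They also took a slight clustering of successive strings as support for dynamic facilitation [6], and asked for a test in larger systems.

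Later work made the random-walk description quantitative. Rubner and Heuer [7] verified a continuous-time random walk for $N=65$ and named the extension to large systems as an open problem. Rehwald, Rubner and Heuer [8] argued that MB lose their usefulness at large $N$ and turned to waiting times of single particles. The MB waiting time is usually expected to fall as $1/N$ [9,10], and its interpretation in terms of traps is disputed even for $N=65$ [11]. On the mathematical side, Alsmeyer and Winkler [12] gave conditions under which the MB of a trajectory agree with the valleys of a fixed finite landscape as $T\to0$. For the simple random walk on a high-dimensional hypercube, Peixoto and Marcondes [13] showed that the first recurrence is an immediate back jump.

To our knowledge, neither the correlations between MB transitions of a large system nor the size at which the random walk fails has been calculated. Here we derive both. We first solve the MB construction in the bulk limit for a general class of interacting systems. We then locate the boundary of the random-walk regime in landscapes with two time scales, and show how this regime can be recovered in a bulk sample.

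## II. Model and method

We describe the IS trajectory $x(t)$ as an irreducible Markov jump process on the finite set of IS of $N$ labelled particles in a periodic box. The rates $W(x,y)$ obey detailed balance with respect to the equilibrium weights $\pi(x)$, and $\mathcal L$ denotes the generator. A transition shifts the unwrapped configuration $\xi\in\mathbb R^{3N}$ by $d(x,y)=-d(y,x)$. For functions of $x$, brackets denote the average with $\pi$. We put

$$K(x)=\sum_yW(x,y),\qquad B(x)=\sum_yW(x,y)W(y,x),$$

and make three assumptions, with constants $m$, $a$ and $c>0$ that do not depend on $N$.

**(A1) Locality.** Each IS carries $N$ labels, for example the neighbor lists of the particles. A transition changes at least one and at most $m$ labels, and $|d|\le a$. From any IS, the transitions that change a given label have total rate at most 1. This fixes the unit of time.

**(A2) Extensivity.** $B(x)\ge cN$ for all $x$.

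**(A3) Self-averaging.** The variances of $K$ and $B$ are $O(N)$.

The rates may depend on the whole configuration, so that interactions and facilitation are allowed. The displacement field may have an elastic tail.

The assumptions give $W\le1$ and $cN\le B\le K\le N$. The successively visited IS, $X_0,X_1,\dots$, form a Markov chain with jump probabilities $P(x,y)=W(x,y)/K(x)\le1/(cN)$. This chain is reversible with respect to $\tilde\pi=\pi K/\langle K\rangle$, and $c\le\tilde\pi/\pi\le1/c$.

We construct MB as in Ref. [5]. Whenever $X_j=X_{j'}$ with $j<j'$, the interval $[j,j']$ is marked, and intersecting intervals are merged. Each resulting interval is an MB, represented by its IS of lowest energy. An IS outside all intervals (a trivial MB) is not counted.

Let $d\xi_k$ be the displacement from the $k$th MB to the next, and $\langle\tau_{MB}\rangle$ the elapsed time per MB. The quantities of interest are

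$$C(n)=\frac1N\langle d\xi_k\cdot d\xi_{k+n}\rangle,\qquad D_{MB}=\frac{C(0)}{6\langle\tau_{MB}\rangle}. \tag{1}$$

For a random walk, $C(n)=0$ for $n\ge1$, and $D_{MB}$ equals the diffusion constant $D$. The analogous estimate from single IS transitions is $D_{IS}=\langle\sum_yW|d|^2\rangle/6N$.

A central role is played by

$$\omega=\langle B\rangle/\langle K\rangle,\qquad c\le\omega\le1 . \tag{2}$$

This is the rate of the reverse transition, averaged over all transitions that occur.

## III. Results

### A. Recurrences of inherent structures

We call $[j,j+2]$ a *return* if $X_j=X_{j+2}$. Given $X_j=x$, its probability is $b(x)/K(x)$, where

$$b(x)=\sum_y\frac{W(x,y)W(y,x)}{K(y)},\qquad \frac cN\le\frac{b(x)}{K(x)}\le\frac1{cN}. \tag{3}$$

Replacing $K(y)$ by $\langle K\rangle$ changes $b(x)$ by at most $(c^2N)^{-1}\sum_yP(x,y)|K(y)-\langle K\rangle|$. Since $P$ is a contraction in $L^2(\tilde\pi)$, assumption (A3) yields

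$$\langle(b-\omega)^2\rangle=O(1/N). \tag{4}$$

All other recurrences are much rarer.

**Result 1.** *Assume (A1) and (A2). There is a $\delta\in(0,1)$ such that $\Pr_x(X_n=x)\le2^{-\lfloor\delta N\rfloor}$ for all $n\ge\delta N$. Moreover, for every fixed $p$ and uniformly in $x$,*

$$\sum_{3\le n\le N^p}n\,\Pr{}_x(X_n=x)=O(N^{-2}). \tag{5}$$

*Derivation.* Consider paths of $n$ steps from $x$ to an arbitrary IS $y$. Let $S$ be the set of labels in which $x$ and $y$ differ. We may suppose $|S|\le mn$, since otherwise there is no such path.

Call a step a *repeat* if it changes a label that belongs to $S$ or was changed earlier. Whatever the past, a step is a repeat with probability at most $p_n=2mn/(cN)$.

The steps that are not repeats change disjoint sets of labels. If the path ends in $y$, each of these labels must be changed again by a repeat. The number $r$ of repeats therefore satisfies $n-r\le mr$. Choose $\delta$ so that $p_n\le4^{-(m+1)}$ for $n\le\delta N$. Summing over the positions of the repeats gives, for these $n$,

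$$\Pr{}_x(X_n=y)\le2^np_n^{\lceil n/(m+1)\rceil}\le2^{-n}. \tag{6}$$

The bound at $n=\lfloor\delta N\rfloor$ holds for all $x$ and $y$. By the Markov property it persists for all larger $n$. For $m+2\le n\le\delta N$, Eq. (6) also gives the bound $16^{m+1}2^{-n}p_n^2$.

It remains to treat closed paths with $3\le n\le m+1$. Those with two or more repeats have total probability at most $2^np_n^2$. Otherwise the last step is the only repeat, and it restores every label changed before. In the time-reversed path, all steps except the first are then repeats. By detailed balance, a closed path and its reverse are equally probable. Hence these paths also contribute at most $2^np_n^2$. Summation over $n$ gives Eq. (5). ∎

We call an interval $[j,j+n]$ a *defect* if $X_j=X_{j+n}$ with $n\ge3$, or if $n=3$ and it has the form $xyxy$. The latter pattern has probability at most $(cN)^{-2}$, so Eq. (5) holds for all defects together.

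A return that meets no defect is a complete MB, and we call it *clean*. Every other MB contains a defect.

### B. Meta-basins of a bulk system

Consider a run of $H$ transitions started from $\tilde\pi$, where $N^2\le H\le N^p$ for some fixed $p$. Its duration diverges with $N$. An average over MB means the expected sum over the run divided by the expected number of MB.

We compare the MB with the *clock sequence* $\zeta_0,\zeta_1,\dots$. This is the equilibrium IS trajectory recorded at the ticks of an independent Poisson clock of rate $\omega$. Its transition operator is $R=\omega(\omega-\mathcal L)^{-1}$.

**Result 2.** *Assume (A1)–(A3) and fix $n\ge0$.*

*(i) All but a fraction $O(1/N)$ of the MB consist of a single return. Only a fraction $O(1/N)$ of the IS transitions takes place inside an MB.*

*(ii) $\langle\tau_{MB}\rangle=\omega^{-1}+O(N^{-1/2})$.*

*(iii) The joint distribution of the first IS of $n+1$ successive MB, including the displacements between them, is within total variation distance $O(N^{-1/2})$ of that of $\zeta_0,\dots,\zeta_n$.*

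*(iv) $C(n)$ differs from its value for the clock sequence by $O(N^{-1/2}\ln^4N)$.*

Statement (iii) concerns the full $N$-particle configurations. It thus covers every bounded observable, including indicators of string-like motion.

*Counting the MB.* The expected number of returns is $(H-1)\langle b\rangle/\langle K\rangle$, which is of order $H/N$. By Result 1, the expected total length of all defects is $O(H/N^2)$. The lists of returns and of MB therefore agree except for a fraction $O(1/N)$ of their entries, and (i) follows. The mean duration of the run is $H/\langle K\rangle$, so Eq. (4) gives (ii).

*From one return to the next.* Start the chain in $x$, and let $\nu\ge2$ be the first index with $X_\nu=X_{\nu-2}$. By Eq. (3),

$$\Pr(\nu>j)\le(1-c/N)^{\lfloor j/2\rfloor}. \tag{7}$$

Let $g$ be any function of the unwrapped configuration with values in $[0,1]$, and put $h=Rg-g$. Then $|h|\le1$ and $(P-1)Rg=\omega h/K$. Optional stopping gives

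$$\mathbb E_x\,Rg(X_\nu)-Rg(x)=\mathbb E_x\sum_{j<\nu}\frac{\omega\,h(X_j)}{K(X_j)}. \tag{8}$$

Now replace $\omega$ by $b(X_j)$ on the right-hand side. The event $j<\nu$ is determined by $X_0,\dots,X_j$. Hence $b/K$ may in turn be replaced by the indicator of $X_{j+2}=X_j$. This indicator vanishes for $j<\nu-2$ and equals one for $j=\nu-2$, so that

$$\mathbb E_x\sum_{j<\nu}\frac{b(X_j)h(X_j)}{K(X_j)}=\mathbb E_xh(X_\nu)+\mathbb E_x\big[h(X_{\nu-1});\,X_{\nu+1}=X_{\nu-1}\big]. \tag{9}$$

Subtracting Eq. (9) from Eq. (8), we obtain

$$|\mathbb E_xg(X_\nu)-Rg(x)|\le e(x)\equiv\frac1{cN}\Big[1+\mathbb E_x\sum_{j<\nu}|b(X_j)-\omega|\Big]. \tag{10}$$

Since $g$ is arbitrary, $e(x)$ bounds the total variation distance between $X_\nu$ and one step of the clock sequence.

If $x$ is drawn from $\pi$, the distribution of each $X_j$ is at most $\pi/c^2$. We apply the Cauchy–Schwarz inequality to each term of the sum and use Eqs. (4) and (7). The result is $\langle e\rangle=O(N^{-1/2})$.

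*Successive returns.* The IS at the end of a return has the distribution $\pi b/\langle b\rangle$. By Eq. (4), this is within $O(N^{-1/2})$ of $\pi$. From there the chain starts afresh.

Repeated use of the stopping rule $\nu$ finds the next $n$ returns, unless one of them overlaps its predecessor in the form $xyxy$. This has probability at most $n/(cN)$. We couple the resulting sequence to the clock sequence step by step. Because $R$ preserves $\pi$, the coupling fails during these steps with probability at most $n\langle e\rangle$. The end of the run affects a fraction $O(nN/H)$ of the returns. Together with the counting step, this proves (iii).

*Second moments.* We show that three events hold throughout the run, except with a probability smaller than any power of $1/N$.

First, no defect is longer than $\delta N$. This is contained in Result 1.

Second, every stretch of $N\ln^2N$ steps contains a clean return. To see this, divide the stretch into blocks of $3N$ steps. By Eqs. (5) and (7), and whatever the past, a block has a return in its middle third and contains no defect with probability bounded away from zero. Given the first event, such a return is clean.

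Third, no stretch of $l\le2N\ln^2N$ steps produces a displacement larger than $2\sqrt N\ln^2N$. Here we use the forward–backward decomposition of Ref. [14]. With $v(x)=\sum_yP(x,y)d(x,y)$ and $d_j=d(X_j,X_{j+1})$,

$$2(\xi_l-\xi_0)=\sum_{j<l}[d_j-v(X_j)]+\sum_{j<l}[d_j+v(X_{j+1})]+v(X_0)-v(X_l).$$

The first sum is a martingale, and the second is one in reversed time. For a Euclidean martingale with $l$ increments of length at most $2a$, the probability to exceed the length $r$ is at most $2\exp(-r^2/8a^2l)$ in any dimension [15]. Taking $r=\sqrt N\ln^2N$ proves the claim.

The products in Eq. (1) can therefore be truncated at $4\ln^4N$ with negligible error. The same is true for the clock sequence, where the number of steps between ticks has an exponential tail on the scale $N$. Finally, the lowest and the first IS of a clean return are at most a distance $a$ apart. Statement (iv) now follows from (i) and (iii). ∎

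### C. Correlations between meta-basin transitions

The correlations of the clock sequence can be calculated exactly. Let $\lambda$ run over the eigenvalues of $-\mathcal L$, and let $f_\lambda$ denote the coefficients of a function $f$ in an orthonormal eigenbasis.

Consider a real scalar or vector $F_k$ that characterizes the transition $\zeta_k\to\zeta_{k+1}$ and is even ($+$) or odd ($-$) under reversal of that transition. Let $f(x)=\mathbb E[F_0\mid\zeta_0=x]$ be its isoconfigurational mean. Detailed balance gives $\mathbb E[F_0\mid\zeta_1=x]=\pm f(x)$. Hence, for $n\ge1$,

$$\langle F_0\cdot F_n\rangle=\pm\langle f\cdot R^{n-1}f\rangle=\pm\sum_\lambda|f_\lambda|^2\Big(\frac\omega{\omega+\lambda}\Big)^{n-1}. \tag{11}$$

The direction of motion of a particle is odd, and its mobility is even. Thus directions are backward correlated and mobilities are positively correlated at all lags, and both correlations decay monotonically. These are the signs reported for successive transitions in Ref. [5].

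For the displacement itself, we introduce the drift $V(x)=\sum_yW(x,y)d(x,y)$, which has zero mean. The inherent mean square displacement per particle obeys

$$N\frac{d\langle r^2\rangle}{dt}=6ND_{IS}+2\,\mathbb E\big[(\xi(t)-\xi(0))\cdot V(x(t))\big].$$

By time reversal, the last expectation equals $-\int_0^t\langle V\cdot e^{s\mathcal L}V\rangle ds$. This gives the standard representation [16]

$$\frac16\frac{d\langle r^2\rangle}{dt}=D+\sum_{\lambda>0}w_\lambda e^{-\lambda t},\qquad w_\lambda=\frac{|V_\lambda|^2}{3N\lambda}, \tag{12}$$

with $D_{IS}=D+\sum w_\lambda$. The weights $w_\lambda$ measure the back-and-forth motion on the time scale $1/\lambda$.

**Result 3.** *Under the assumptions of Result 2, and up to errors $O(N^{-1/2}\ln^4N)$,*

$$D_{MB}=D+\sum_\lambda w_\lambda\frac\omega{\omega+\lambda}, \tag{13}$$

$$C(n)=-3\sum_\lambda w_\lambda\frac{\lambda\,\omega^{n-1}}{(\omega+\lambda)^{n+1}}\qquad(n\ge1). \tag{14}$$

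*Derivation.* For the clock sequence, $C(0)=\int_0^\infty e^{-\omega t}\,(d\langle r^2\rangle/dt)\,dt$, which gives Eq. (13). The mean displacement up to the next tick is $f=(\omega-\mathcal L)^{-1}V$. Inserting it into Eq. (11) gives Eq. (14). Result 2 transfers both formulas to the MB. ∎

Three consequences are of interest.

*The construction removes little of the back-and-forth motion.* Jensen's inequality applied to Eq. (13) yields, up to the same error,

$$D_{MB}\ge\frac{\omega}{\omega+\bar\lambda}\,D_{IS},\qquad\bar\lambda=\frac{\sum_\lambda w_\lambda\lambda}{D_{IS}}=\frac{2\langle|V|^2\rangle}{\langle\sum_yW|d|^2\rangle}.$$

Suppose that all transitions have length $a$, and that the cross terms between different exits in $\langle|V|^2\rangle$ have a non-positive sum. Detailed balance implies $\langle\sum_yW^2\rangle=\langle B\rangle$, so that $\bar\lambda\le2\omega$. In the bulk limit we then have

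$$D_{MB}\ge D_{IS}/3, \tag{15}$$

however small $D$ may be. Identical, independent, symmetric double wells attain this bound.

*Small correlations do not imply a random walk.* Take $N$ independent symmetric double wells of width $a$. Let a fraction $\epsilon^3$ flip with rate 1 and the others with rate $\epsilon^2$. For $N\to\infty$ and then small $\epsilon$, one finds $\omega\simeq\epsilon$, $C(0)\simeq a^2\epsilon$ and $C(1)\simeq-a^2\epsilon^2$. Thus $|C(n)|/C(0)$ is at most about $\epsilon$ at every lag. Nevertheless, this system is a solid with $D=0$.

*Clustering of successive strings does not require facilitation.* Define the position of a string symmetrically with respect to the initial and the final IS. The Fourier components of the string density are then even observables. By Eq. (11), their correlation is non-negative at every wave vector. Any pair measure of proximity with a non-negative Fourier transform, such as a Gaussian, is therefore at least as large in the clock sequence as for randomly placed strings. Detailed balance alone fixes this sign.

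### D. Range of validity of the random walk

To see how the bulk behavior connects to that of small systems, we consider a landscape in which the picture of Ref. [5] is correct by design. It consists of identical valleys joined by rare successful rearrangements. The configuration is $\xi=z+u(x)$.

The variable $x$ explores one valley, which is a finite IS network satisfying (A1) and (A2). Independently, $z$ jumps at rate $1/L$. Its jumps are independent, symmetric and continuously distributed, with mean square $a^2$. Hence no valley is visited twice, and $D=a^2/(6NL)$.

We require, for some fixed $p$:

**(B1)** The valley equilibrates in a time $t_*$ with $1\le t_*\le N^p$, in the sense that $\frac12\le\Pr_x(x(t_*)=y)/\pi(y)\le2$ for all $x,y$.

**(B2)** Distinct IS satisfy $N^{-p}\le|u(x)-u(y)|\le N^p$. The IS of lowest energy, $x_*$, is unique and has the largest weight.

**(B3)** The limit $G(q)=-\lim N^{-1}\ln\sum_x\pi(x)^q$ exists and is differentiable for $q>0$.

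Here $s_q=G(q)/(q-1)$ is the Rényi entropy per particle of a valley, and $s_1=G'(1)$ is its Shannon entropy. Independent asymmetric double wells are the simplest example, but independence is not assumed. We also need

$$\varphi(t)=\sum_x\pi(x)\big[1-e^{-t\pi(x)}\big]. \tag{16}$$

This is the mean equilibrium weight of the IS found in a Poisson number of independent draws with mean $t$, known in statistics as the coverage [17]. It is increasing and concave.

Averages now refer to an infinitely long run. Let $n_{MB}$ be the mean number of MB into which the construction divides one visit to a valley. The symbol $\asymp$ denotes equality up to factors bounded by powers of $N$.

**Result 4.** *Let $L=e^{\gamma N}$ with $\gamma>0$. Then*

$$D_{MB}/D\;\asymp\;1+n_{MB}\;\asymp\;\min\{L,\,1/\varphi(L)\}, \tag{17}$$

*and*

$$\lim_{N\to\infty}\frac1N\ln\frac{D_{MB}}D=\min\Big\{\gamma,\ \max_{1\le q\le2}(q-1)(s_q-\gamma)\Big\}. \tag{18}$$

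*This exponent is positive if and only if $\gamma<s_1$.*

*For $\gamma>s_1$, the following hold up to errors exponentially small in $N$: the MB transitions are the successful rearrangements, any fixed number of successive MB displacements are independent, and $D_{MB}/D=1$.*

*Reduction to counting.* The jump vectors of $z$ have zero mean and do not influence the MB construction. Therefore $D_{MB}/D=1+U/a^2$, where $U$ is the sum of $|\Delta u|^2$ over MB transitions, averaged per visit. Different MB of one visit have no IS in common. By (B2),

$$N^{-2p}(n_{MB}-1)\le U\le N^{2p}n_{MB}.$$

This proves the first relation in Eq. (17).

*Upper bound.* Call a transition $x\to y$ within a visit a *cut* if the parts of the visit before and after it share no IS. If $n_c$ is the mean number of cuts per visit, then $n_{MB}\le1+n_c$. Further, $n_c\le NLP_c$, where $P_c$ is the probability that a transition is a cut.

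Given the transition, the reversed past and the future are independent trajectories started from $x$ and $y$. Each is stopped after an exponential time of mean $L$.

By (B1), a trajectory can be generated so that, after each period $t_*$, its state is a fresh draw from $\pi$ with probability $1/2$ (Doeblin's construction). The number of fresh draws on either side is geometric, with mean

$$\ell=\tfrac12\big(e^{t_*/L}-1\big)^{-1}\asymp L .$$

Equivalently, it is a Poisson variable whose mean is exponentially distributed with mean $\ell$. We condition on the two Poisson means, $s\le t$. The counts of the individual IS are then independent. The two sets of draws are disjoint with probability

$$\prod_x\Big[1-(1-e^{-s\pi(x)})(1-e^{-t\pi(x)})\Big]\le e^{-s\varphi(t)/2}. \tag{19}$$

To verify the inequality, put $\theta=t\pi(x)$ and $\eta=1-e^{-\theta}$. The function $-\ln(1-\eta+\eta e^{-\sigma})$ is concave in $\sigma$ and vanishes at $\sigma=0$. At $\sigma=\theta$ it equals $\theta-\ln(1+\eta)\ge\theta-\eta\ge\theta\eta/2$. The last step is the elementary inequality $e^{-\theta}\ge(2-\theta)/(2+\theta)$. The function is thus at least $\sigma\eta/2$ on $[0,\theta]$, as required.

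A cut also requires that the draws with mean $t$ miss the IS on the opposite side of the transition. This IS has the distribution $\tilde\pi\le\pi/c$, so the probability is at most $[1-\varphi(t)]/c$. Taking the geometric mean of the two bounds and integrating over $s$, we find

$$P_c\le\frac{\rm const}{\ell^2}\int_0^\infty e^{-t/\ell}\min\{t,1/\varphi(t)\}\sqrt{1-\varphi(t)}\;dt .$$

We split the integral at any $t_0\ge1$. Below $t_0$, concavity gives $\varphi(t)\ge\varphi(t_0)t/t_0$. Above $t_0$, we use $\varphi(t)\ge\varphi(t_0)$. Hence

$$n_c\le\frac{N^{O(1)}}{\varphi(t_0)}\Big[\frac{t_0}L(1+\ln t_0)+\sqrt{1-\varphi(t_0)}\Big]. \tag{20}$$

The choice $t_0=L$, together with $n_c\le NL$, gives the upper bound in Eq. (17).

*Lower bound.* Put $t_1=\min\{L,N^{-3}/\varphi(L)\}$. If $t_1<1$ there is nothing to prove. Otherwise we show that $n_{MB}\ge{\rm const}\cdot t_1$.

Consider the stationary trajectory $x(t)$ and the time interval $I=[0,1]$. With probability tending to one, $I$ contains between $cN/2$ and $2N$ transitions, and $[-t_*,1+t_*]$ contains fewer than $N^{p+2}$. By Eq. (7), $I$ contains a return with probability bounded away from zero. By Result 1, a defect of at most $N^{p+2}$ steps meets $I$ with probability $O(1/N)$.

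Now consider a longer defect that meets $I$ and lies within $[-t_1,L]$. It requires an IS that is visited both in $[-t_1,1]$ and in $[1+t_*,L]$, or both in $[-t_1,-t_*]$ and in $[0,L]$. Counting entries shows that $x$ is visited during a time $t$ with probability at most $\pi(x)(1+Nt)$. By (B1), conditioning on the earlier interval at most doubles the probability for the later one. Such a defect therefore has probability at most

$$4\sum_x\pi(x)[1+N(t_1+1)]\min\{1,\pi(x)(1+NL)\}=O\big(N^2t_1\varphi(L)\big)=O(1/N).$$

With probability bounded away from zero, $I$ thus contains a return that is a complete MB of any visit covering $I$ and contained in $[-t_1,L]$. The jump times of $z$ are independent of $x(t)$, and they produce such a visit with probability at least ${\rm const}\cdot t_1/L$. MB therefore occur at a rate of at least this size. Multiplication by $L$ completes the proof of Eq. (17).

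*The exponent.* Up to a factor of two, $\varphi(L)$ equals $\sum_x\pi\min\{1,L\pi\}$. For $1\le q\le2$, this sum can be written as

$$L^{q-1}\Big(\sum_x\pi^q\Big)\;\mathbb E_q\!\left[\frac{\min\{1,L\pi\}}{(L\pi)^{q-1}}\right], \tag{21}$$

where $\mathbb E_q$ uses weights proportional to $\pi^q$. With these weights, (B3) and the exponential Chebyshev inequality imply that $-N^{-1}\ln\pi\to G'(q)$ in probability.

Choose $q$ to maximize the concave function $G(q)-(q-1)\gamma$ on $[1,2]$. Then $G'(q)=\gamma$ if $1<q<2$, while $G'(1)\le\gamma$ if $q=1$, and $G'(2)\ge\gamma$ if $q=2$. In each case the last factor in Eq. (21) lies between $e^{-o(N)}$ and 1. This proves Eq. (18). The maximized function vanishes at $q=1$ with slope $s_1-\gamma$, which gives the criterion for a positive exponent.

*The case $\gamma>s_1$.* Take $t_0=e^{\gamma_0N}$ with $s_1<\gamma_0<\gamma$. For $0<\alpha<1$, the inequality $e^{-y}\le y^{-\alpha}$ gives

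$$1-\varphi(t_0)\le\exp\{-\alpha N[\gamma_0-s_{1-\alpha}+o(1)]\}.$$

For small $\alpha$ this is exponentially small. By Eq. (20), so is $n_c$.

Further, $\pi(x_*)\ge\sum\pi^2$ and $s_2\le s_1$. A visit thus misses $x_*$ with an exponentially small probability, at most $1/[1+\ell\pi(x_*)]$. It contains no transition with probability at most $1/(cNL)$.

Hence all but an exponentially small fraction of the visits form one MB represented by $x_*$. The remaining visits contribute an exponentially small mean number of MB, because a visit has at most one more MB than it has cuts. By (B2), $U$ is then exponentially small. Between neighboring regular visits, $d\xi_k$ is exactly one jump of $z$. ∎

For nearly equal weights, all $s_q$ take a common value $s$, and the exponent is $\min\{\gamma,s-\gamma\}$ for $\gamma<s$. The kink at $\gamma=s/2$ corresponds to the classical birthday threshold for repeated draws. Passing this threshold is not sufficient for a random walk. The visit must last long enough for a *typical* IS to recur.

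### E. Meta-basins of a subsystem

The failure at large $N$ arises because the entire configuration must recur. Related local criteria have been used for particle jumps, cage breaks and kinetic Monte Carlo schemes [8,18]. In the model of Sec. III D, the error of a local construction can be bounded for any $L$.

Let each jump of $z$ move only a few particles, and choose a window of $N_0$ particles. Its local state consists of their labels, which can form at least two patterns, and of their $z$ coordinates. Suppose that these coordinates change at rate $\Gamma_0$ by continuously distributed amounts. Let $\tau_0$ be the largest mean time needed to reach a prescribed pattern from any IS. We apply the MB construction to the local state, and represent each MB by the pattern that comes first in a fixed ranking.

**Result 5.** *The period between two successful rearrangements in the window forms exactly one MB, represented by the top-ranked pattern, except with probability at most*

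$$\Gamma_0\tau_0\,(2+N_0\tau_0). \tag{22}$$

*Derivation.* A prescribed pattern is missed during an exponential time of mean $1/\Gamma_0$ with probability at most $\Gamma_0\tau_0$. Applying this to the two highest-ranked patterns gives the first term.

A change of pattern is a cut only if the future misses the old pattern and the past misses the new one. These events are independent given the transition of the full system. Their joint probability is thus at most $(\Gamma_0\tau_0)^2$. A period contains on average at most $N_0/\Gamma_0$ changes of pattern, which gives the second term. ∎

Between such MB, a particle whose coordinate $u$ depends only on the labels in the window performs the independent jumps of $z$. For interacting double wells with flip rates bounded away from zero, $\tau_0$ is bounded independently of $N$. At fixed $\Gamma_0$, the bound (22) then holds uniformly in the size of the sample.

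## IV. Discussion and summary

We have determined how the correlations between MB transitions depend on the system size. For landscapes with two time scales, Result 4 proves both central statements of Vogel *et al.* [5] when $\ln L$ exceeds the entropy of a valley: successive transitions are independent, and they coincide with the successful rearrangements. When $\ln L$ is smaller, both the random-walk formula and this identification fail. Only an exponentially small fraction of the MB transitions then contains a successful rearrangement, even though the landscape itself consists of perfect traps.

To leading order, the largest admissible size is $N^*=\ln L/s_1$. It grows only logarithmically with the separation of time scales. This gives a quantitative form to the rule that landscape studies need small systems [3,5,8]. It also complements the low-temperature limit at fixed size treated in Ref. [12].

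In the bulk, the MB construction reduces to a clock. The waiting time between the non-trivial MB of Ref. [5] tends to $1/\omega$ instead of falling as $1/N$. If trivial MB are counted as well [4], the $1/N$ law does hold. By Result 2(i), however, the waiting time is then simply that of the IS.

Equations (13) and (14) contain no adjustable parameter. Their only inputs are the inherent mean square displacement and $\omega$, which can be measured as the number of immediate back jumps per unit time. They also show that $D_{MB}/D$ is a more reliable test than the correlation at a few lags. For $N=65$ and $T=0.5$, the jump lengths reported in Ref. [7] correspond to $D_{MB}/D\approx1.8$.

These results have definite limits. They assume Markovian IS dynamics with all transitions resolved. Assumption (A1) idealizes a liquid by excluding arbitrarily large avalanches. Results 4 and 5 further assume identical valleys and an escape rate that is independent of the IS. Finally, Results 1–4 are asymptotic in $N$. They do not decide on which side of $N^*$ the Lennard-Jones system of Ref. [5] lies, which would require the IS weights within its long-lived MB.

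In summary, the recurrence construction identifies the elementary steps of diffusion as long as the system has time to revisit a typical IS of each valley. Beyond that size, MB transitions increasingly sample reversible motion, and in the bulk their correlations are fixed by the mean square displacement. Applied to a window of fixed size, the same construction recovers the successful rearrangements.

## References

[1] M. Goldstein, J. Chem. Phys. **51**, 3728 (1969).

[2] F. H. Stillinger and T. A. Weber, Phys. Rev. A **25**, 978 (1982); F. H. Stillinger, Science **267**, 1935 (1995).

[3] S. Büchner and A. Heuer, Phys. Rev. Lett. **84**, 2168 (2000).

[4] B. Doliwa and A. Heuer, Phys. Rev. E **67**, 030501 (2003); **67**, 031506 (2003).

[5] M. Vogel, B. Doliwa, A. Heuer, and S. C. Glotzer, J. Chem. Phys. **120**, 4404 (2004).

[6] J. P. Garrahan and D. Chandler, Phys. Rev. Lett. **89**, 035704 (2002).

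[7] O. Rubner and A. Heuer, Phys. Rev. E **78**, 011504 (2008).

[8] C. Rehwald, O. Rubner, and A. Heuer, arXiv:1003.0781; C. Rehwald and A. Heuer, arXiv:1209.5515.

[9] B. Doliwa and A. Heuer, J. Phys.: Condens. Matter **15**, S849 (2003).

[10] R. Pastore, A. Coniglio, and M. Pica Ciamarra, arXiv:1311.5350.

[11] M. Baity-Jesi, G. Biroli, and D. R. Reichman, arXiv:2103.07211.

[12] G. Alsmeyer and A. Winkler, arXiv:1204.0884.

[13] C. Peixoto and D. Marcondes, arXiv:1709.02359.

[14] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988); A. Naor, Y. Peres, O. Schramm, and S. Sheffield, Duke Math. J. **134**, 165 (2006).

[15] I. Pinelis, Ann. Probab. **22**, 1679 (1994).

[16] A. De Masi, P. A. Ferrari, S. Goldstein, and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).

[17] I. J. Good, Biometrika **40**, 237 (1953).

[18] K. Vollmayr-Lee, J. Chem. Phys. **121**, 4781 (2004); V. K. de Souza and D. J. Wales, J. Chem. Phys. **129**, 164507 (2008); K. A. Fichthorn and Y. Lin, J. Chem. Phys. **138**, 164104 (2013).
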